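\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd,enumerate,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}

\newcommand{\tA}{\mathbb{A}} \newcommand{\tB}{\mathbb{B}}
\newcommand{\tC}{\mathbb{C}} \newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}} \newcommand{\tG}{\mathbb{G}}
\newcommand{\tP}{\mathbb{P}} \newcommand{\tT}{\mathbb{T}}
\newcommand{\tW}{\mathbb{W}} \newcommand{\tX}{\mathbb{X}}
\newcommand{\tY}{\mathbb{Y}} \newcommand{\tZ}{\mathbb{Z}}
\newcommand{\icat}{$\infty$-category}
\newcommand{\icats}{$\infty$-categories}
\newcommand{\itcat}{$(\infty,2)$-category}
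\newcommand{\itcats}{$(\infty,2)$-categories}
\newcommand{\CatIT}{\mathrm{Cat}_{(\infty,2)}}
\newcommand{\CATIT}{\mathrm{CAT}_{(\infty,2)}}
\newcommand{\CATI}{\mathrm{CAT}_{\infty}}
\newcommand{\FUN}{\mathrm{FUN}} \newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FIB}{\mathrm{FIB}} \newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\CART}{\mathrm{CART}} \newcommand{\Map}{\mathrm{Map}}
\newcommand{\Bim}{\mathrm{Bim}} \newcommand{\Gray}{\mathrm{Gray}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\lax}{\mathrm{lax}} \newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\op}{\mathrm{op}} \newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}} \newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}

\title[Straightening for lax transformations by descent]{Straightening for lax transformations\\ of $(\infty,2)$-categories by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

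\begin{document}

\begin{abstract}
  Abell\'an, Gagna and Haugseng identified lax transformations between
  diagrams of \itcats{} with the functors between their fibrations that
  preserve cartesian 2-morphisms. We give a short deduction of this
  theorem from ordinary straightening, by descent to the Gray tensor
  product of two 2-cells. The proof needs neither local fibrations nor
  lax functors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Diagrams of higher categories are usually presented by fibrations, and
many of the functors one meets between such fibrations fail to
preserve cocartesian morphisms. A functor of this kind still acts on
fibres, but it commutes with transport only up to a non-invertible
2-morphism. The structure it ought to induce on diagrams is a
\emph{lax transformation}.

For functors $F,F' \colon \tB \to \tC$ of \itcats{}, a lax
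transformation has components $\phi_b \colon F(b) \to F'(b)$ and, for
each $g \colon b \to b'$, a naturality square
\[
  \begin{tikzcd}
    F(b) \ar[r, "\phi_b"] \ar[d, "F(g)"'] & F'(b) \ar[d, "F'(g)"] \ar[dl, Rightarrow] \\
    F(b') \ar[r, "\phi_{b'}"'] & F'(b').
  \end{tikzcd}
\]
The coherences among these squares are encoded by the Gray tensor
product: lax transformations are the morphisms of the \itcat{}
$\FUN(\tB,\tC)^{\lax}$ that represents
$\tA \mapsto \Map(\tA \otimes \tB, \tC)$.

\subsubsection*{Lax transformations and fibrations}
By work of Nuiten~\cite{Nuiten} and Abell\'an--Stern~\cite{AS},
functors $\tB \to \CATIT$ are equivalent to \emph{$(0,1)$-fibrations}
over $\tB$, which have cocartesian lifts of morphisms and cartesian
lifts of 2-morphisms. The subject of this paper is the following
extension of that equivalence, which is \cite[Theorem A]{AGH}:

\begin{thmA}[see \ref{thm:main}]\label{thmA}
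  Let $\FIB^{\lax}_{(0,1)}(\tB)$ be the locally full sub-\itcat{} of
  $(\CATIT)_{/\tB}$ given by the $(0,1)$-fibrations and the functors
  that preserve cartesian 2-morphisms. Then straightening extends to
  an equivalence
  \[ \FIB^{\lax}_{(0,1)}(\tB) \simeq \FUN(\tB,\CATIT)^{\lax}, \]
  naturally in the \itcat{} $\tB$.
\end{thmA}

The versions for the other three variances and for partially lax
transformations follow as Corollaries~\ref{cor:variances} and
\ref{cor:marked}.

Haugseng, Hebestreit, Linskens and Nuiten~\cite{HHLN} treated the case
where the base and the fibres are \icats{}. Their argument, like that
of Abell\'an, Gagna and Haugseng~\cite{AGH}, specializes a
straightening theorem for \emph{local} fibrations, which classifies
these by oplax functors. For \itcats{} that theorem is the main result
of Abell\'an~\cite{AbLocal}, where it is proved by constructing a
model category and a Grothendieck construction over every scaled
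simplicial set. Ayala, Mazel-Gee and Rozenblyum~\cite[\S B.4]{AMGR}
start from Nuiten's theorem, and also establish straightening for
local fibrations; their lax functors are compared with the scaled ones
in \cite{AbLax}. The earlier argument of Gaitsgory and
Rozenblyum~\cite[Ch.~11]{GR} is set within their theory of lax
squares, whose foundations have since been completed (see \cite{LR}).
Loubaton~\cite[\S 6.1.4]{Loubaton} obtains a version of the theorem
within his theory of $(\infty,\omega)$-categories.

\subsubsection*{Descent to a single square}
We will see that ordinary straightening suffices. It turns a functor
$\tA \to \FUN(\tB,\CATIT)^{\lax}$ into a fibration
$\tE \to \tA \otimes \tB$, and a functor
$\tA \to \FIB^{\lax}_{(0,1)}(\tB)$ into a \emph{Gray fibration}
$\tG \to \tA \times \tB$. Instead of constructing one of these from the
other, we consider the space of commutative squares
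\begin{equation}\label{eq:comp}
  \begin{tikzcd}
    \tE \ar[r, "\gamma"] \ar[d] & \tG \ar[d] \\
    \tA \otimes \tB \ar[r, "q"] & \tA \times \tB
  \end{tikzcd}
\end{equation}
in which $\gamma$ preserves cartesian 2-morphisms and is an equivalence
over each $\{a\} \times \tB$ and each $\tA \times \{b\}$. This space is
natural in $\tA$ and $\tB$ by pullback. We show in two steps that such
a square is uniquely determined by either of its columns:
\begin{enumerate}[(1)]
\item All the spaces involved take colimits in $\tA$ and in $\tB$ to
  limits, so we may assume that both are the 2-cell $C_2$.
\item In that case $\tE$ and $\tG$ can differ only in the morphisms
  between two opposite corners of a square. The claim becomes the
  statement that a commutative triangle $M_1 \to M_0 \isoto N$ is
  determined both by the arrow $M_1 \to M_0$ and by the cospan
  $M_1 \to N \xleftarrow{\sim} M_0$.
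\end{enumerate}
Beyond ordinary straightening and standard foundations, we cite two
results: the Gray tensor product preserves colimits \cite{GHL}, and an
\itcat{} over $[1]$ is the same as a bimodule \cite{Hinich}. We use no
result of \cite{AGH} and no comparison between different Gray tensor
products. On the other hand, we do not recover straightening for
arbitrary local fibrations.

Several ingredients are known, although we include their proofs. Gray
fibrations and their use to describe functors to
$\FIB^{\lax}_{(0,1)}(\tB)$ come from \cite[\S 2.4]{HHLN} and
\cite[\S 3.4]{AGH}, and Proposition~\ref{propn:fibrewise} adapts an
argument from the latter. That pullback along a fibration preserves
colimits is due to Abell\'an--Stern~\cite{AS}; see also \cite{AHM}.
The shape of $C_2 \otimes C_2$ is classical for strict 2-categories,
and is built into Maehara's tensor product \cite{Maehara}. Finally,
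reduction to small bases by descent is a familiar way to prove
straightening theorems, as in \cite{HHR}. Our contribution is to apply
it to the space of squares \eqref{eq:comp}, and to compute this space
for two 2-cells.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item $\CatIT$ and $\CATIT$ are the \icat{} and the \itcat{} of small
  \itcats{}, and $\CATI \subseteq \CATIT$ is the full sub-\itcat{} of
  \icats{}.
\item $\FUN(\tA,\tB)$ is the cartesian internal Hom, $\Fun(\tA,\tB)$
  its underlying \icat{}, and $\Map(\tA,\tB)$ its underlying space.
  Mapping \icats{} are written $\tA(x,y)$, and underlying spaces
  $\tA^{\simeq}$.
\item The superscripts $\op$, $\co$ and $\coop$ reverse 1-morphisms,
  2-morphisms, and both.
\item $C_2$ is the free 2-morphism, with objects $0,1$ and
  $C_2(0,1) = [1]$. Together with its retracts $[0]$ and $[1]$, it
  generates $\CatIT$ under colimits.
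\item Inclusions of sub-\itcats{} are monomorphisms. A functor out of
  $\colim_i \tC_i$ therefore factors through a sub-\itcat{} as soon as
  its restrictions to the $\tC_i$ do. In particular, each object of
  the colimit comes from some $\tC_i$.
\end{itemize}

\section{$(\infty,2)$-categories and Gray tensor products}\label{sec:twocats}
This section contains the two preliminaries that do not concern
fibrations. In \S\ref{sec:gray} we compute $C_2 \otimes C_2$, and in
\S\ref{sec:corner} we describe how to alter an \itcat{} in the
morphisms between its two ends.

\subsection{Gray tensor products and lax transformations}\label{sec:gray}
As in \cite{AGH}, we use the tensor product of Gagna, Harpaz and
Lanari~\cite{GHL}. For scaled simplicial sets $A$ and $B$, the
underlying simplicial set of $A \otimes B$ is $A \times B$. A triangle
$(\sigma,\tau)$ is thin when both components are thin and, in
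addition, $\sigma$ is in the image of $s_1$ or $\tau$ is in the image of
$s_0$. This is a left Quillen bifunctor, and the induced bifunctor on
$\CatIT$ has the following properties:
\begin{enumerate}
\item[(G1)] It preserves colimits in each variable.
\item[(G2)] There are natural equivalences
  $\tA \otimes [0] \simeq \tA \simeq [0] \otimes \tA$.
\end{enumerate}
The right adjoints of $- \otimes \tB$ and $\tB \otimes -$ are denoted
$\FUN(\tB,-)^{\lax}$ and $\FUN(\tB,-)^{\oplax}$, respectively.

\begin{notation}
  From (G2) we get a natural map
  $q \colon \tA \otimes \tB \to \tA \times \tB$, as well as functors
  \[ \{a\} \times \tB \to \tA \otimes \tB, \qquad
     \tA \times \{b\} \to \tA \otimes \tB. \]
  We call these functors, and their composites with $q$, the
  \emph{lines}. For $\tA = \tB = C_2$ there are four lines, which meet
  in the objects $00,10,01,11$. Gluing them along these objects gives
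  the \emph{perimeter} $\tP$. We put
  \[ J := C_2(0,1) \times C_2(0,1) = [1] \times [1]. \]
  Then $\tP(00,11) = J \times \{0,1\}$, where $J \times \{0\}$ consists
  of the composites through $10$ and $J \times \{1\}$ of those through
  $01$.
\end{notation}

Apart from (G1) and (G2), the next statement is all we will use about
$\otimes$.

\begin{propn}\label{propn:square}
  The functors $\tP \to C_2 \otimes C_2 \xrightarrow{q} C_2 \times C_2$
  are bijective on objects. They are equivalences on all mapping
  \icats{} except those from $00$ to $11$, where they are the inclusion
  and the projection
  \[ J \times \{0,1\} \to J \times [1] \to J. \]
\end{propn}
\begin{proof}
  Let $\mathfrak{C}$ be the left Quillen equivalence from scaled
  simplicial sets to marked simplicial categories \cite{Goodwillie}.
  Recall that $\mathfrak{C}[\Delta^n](0,n)$ is the poset of subsets of
  $\{1,\dots,n-1\}$, and that thin triangles give marked edges. The
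  minimally scaled quotients $A = \Delta^2/\Delta^{\{1,2\}}$ and
  $B = \Delta^2/\Delta^{\{0,1\}}$ both model $C_2$. The mapping object
  from $v$ to $w$ in $\mathfrak{C}[A \otimes B]$ involves only simplices
  with vertices between $v$ and $w$, so only the case $(v,w) = (00,11)$
  needs an argument. Write $m(S) = \mathfrak{C}[S](00,11)$.

  Let $S \subseteq A \times B$ consist of the simplices that avoid the
  vertex $01$. The other non-degenerate simplices correspond
  bijectively to the faces of the chain
  \[ (0,0) < (0,1) < (0,2) < (1,2) < (2,2) \]
  in $\Delta^2 \times \Delta^2$ that contain its middle vertex. As a
  simplicial set, $A \times B$ is thus
  $S \amalg_{\Delta^{\{0,1,3,4\}}} \Delta^4$, where the edges
  $\Delta^{\{0,1\}}$ and $\Delta^{\{3,4\}}$ become degenerate in $S$.
  The Gray and cartesian scalings differ only in the four triangles
  $\Delta^{\{i,2,j\}}$ with $i<2<j$. Hence
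  \begin{align*}
    m(A \otimes B) &= m(S) \amalg_{J \times \{0\}} \bigl(J^{\flat} \times (\Delta^1)^{\flat}\bigr), \\
    m(A \times B) &= m(S) \amalg_{J \times \{0\}} \bigl(J^{\flat} \times (\Delta^1)^{\sharp}\bigr),
  \end{align*}
  where $J$ records the presence of the vertices $3$ and $1$, and
  $\Delta^1$ that of the vertex $2$.

  The map $m(A \times B) \to J$ is a weak equivalence, since
  $A \times B$ models $C_2 \times C_2$. By the second formula so is
  $m(S) \to J$, and hence so is its section $J \times \{0\} \to m(S)$.
  By the first formula and left properness we obtain
  $m(A \otimes B) \simeq J \times [1]$ over $J$. The composites through
  $01$ form $J \times \{1\}$. Those through $10$ give another section
  of the weak equivalence $m(S) \to J$, which must be homotopic to
  $J \times \{0\}$.
\end{proof}

\subsection{Bimodules and corner extensions}\label{sec:corner}
Write $\Bim(\tX,\tZ) := \Fun(\tX^{\op} \times \tZ, \CATI)$ for the
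\icat{} of \emph{bimodules}. We need the following application of the
enriched Yoneda lemma:

\begin{thm}[Hinich {\cite[\S 8]{Hinich}}]\label{thm:collage}
  The assignment $\tD \mapsto \tD(-,-)$ is an equivalence from the
  \icat{} of \itcats{} over $[1]$, with fibres at $0$ and $1$
  identified with $\tX$ and $\tZ$, to $\Bim(\tX,\tZ)$.
\end{thm}

\begin{defn}
  Let $\tD$ be an \itcat{} over $[2]$, with fibres $\tX$ at $0$ and
  $\tY$ at $2$. The \emph{corner} of a functor $w \colon \tD \to \tW$ is
  the bimodule $\tW(w-,w-) \in \Bim(\tX,\tY)$; it receives a map from
  the corner $M$ of $\id_{\tD}$. We call $w$ a \emph{corner extension}
  if it is essentially surjective and $\tD(d,d') \to \tW(wd,wd')$ is an
  equivalence except possibly when $d \in \tX$ and $d' \in \tY$.
\end{defn}

\begin{lemma}\label{lem:corner}
  The functor $(\CatIT)_{\tD/} \to \Bim(\tX,\tY)_{M/}$ that takes
  corners has a fully faithful left adjoint, whose image consists of
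  the corner extensions.
\end{lemma}
\begin{proof}
  Let $\tZ$ be the part of $\tD$ over $\{1,2\}$, and let
  $M' \in \Bim(\tX,\tZ)$ be given by $\tD(-,-)$. We factor the functor as
  \[ (\CatIT)_{\tD/} \to \Bim(\tX,\tZ)_{M'/} \to \Bim(\tX,\tY)_{M/}. \]

  The \itcats{} in Theorem~\ref{thm:collage} form a full subcategory of
  $(\CatIT)_{\tX \amalg \tZ/}$. It is coreflective, with coreflection
  \[ \tW \mapsto (\tW \times [1]) \times_{\tW \star \tW} (\tX \star \tZ). \]
  Here $\star$ is the simplicial join of Segal objects, which is right
  adjoint to taking the two fibres over $[1]$; the mapping \icats{}
  from its first factor to its second are trivial. The coreflection
  therefore leaves the bimodule of morphisms from $\tX$ to $\tZ$
  unchanged. Applying Theorem~\ref{thm:collage} and passing to objects
  under $\tD$, we find that the first functor has a fully faithful left
  adjoint. Its image consists of the essentially surjective functors
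  that change only the mapping \icats{} from $\tX$ to $\tZ$.

  No morphism of $\tZ$ leaves $\tY$, so restriction
  $\Bim(\tX,\tZ) \to \Bim(\tX,\tY)$ has a left adjoint $e$ that extends
  by the empty \icat{}. The second functor then has the left adjoint
  $N \mapsto M' \amalg_{eM} eN$. This pushout is $N$ on
  $\tX^{\op} \times \tY$ and $M'$ elsewhere. So the adjoint is fully
  faithful, and its image consists of the maps from $M'$ that are
  invertible outside $\tX^{\op} \times \tY$. Composing the two adjoints
  gives the result.
\end{proof}

\section{Fibrations and descent}\label{sec:fibs}
After recalling fibrations and their straightening in
\S\ref{sec:fibdef}, we explain in \S\ref{sec:fibrewise} how to
recognize them fibre by fibre. This criterion is used twice: to prove
descent in \S\ref{sec:descent}, and to describe Gray fibrations in
\S\ref{sec:grayfib}.

\subsection{Cartesian-enriched functors and fibrations}\label{sec:fibdef}

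\begin{defn}
  Let $p \colon \tE \to \tC$ be a functor of \itcats{}. It is
  \emph{cartesian-enriched} if each $\tE(x,y) \to \tC(px,py)$ is a
  cartesian fibration, and the composition functors
  $\tE(x,y) \times \tE(y,z) \to \tE(x,z)$ preserve cartesian morphisms;
  these are the \emph{cartesian 2-morphisms} of $\tE$. A morphism
  $x \to x'$ of $\tE$ is \emph{cocartesian} if
  \begin{equation}\label{eq:cocart}
    \begin{tikzcd}
      \tE(x',y) \ar[r] \ar[d] & \tE(x,y) \ar[d] \\
      \tC(px',py) \ar[r] & \tC(px,py)
    \end{tikzcd}
  \end{equation}
  is a pullback for all $y$. We call $p$ a \emph{$(0,1)$-fibration}, or
  simply a \emph{fibration}, if it is cartesian-enriched and every
  $f \colon px \to c$ has a cocartesian lift $\bar f \colon x \to f_!x$.

  A \emph{morphism of fibrations} is a commutative square that
  preserves cocartesian morphisms and cartesian 2-morphisms. The
  fibrations over $\tC$ and their morphisms form a locally full
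  sub-\itcat{} $\FIB(\tC)$ of $(\CATIT)_{/\tC}$. It has the same
  underlying space as $\FIB^{\lax}(\tC) := \FIB^{\lax}_{(0,1)}(\tC)$,
  and we denote this space by $\Fib(\tC)$.
\end{defn}

\begin{observation}\label{obs:maps}
  Let $p$ be cartesian-enriched, and write $\tE(x,y)_f$ for the fibre
  over $f \in \tC(px,py)$. The square \eqref{eq:cocart} is a morphism of
  cartesian fibrations, so:
  \begin{enumerate}
  \item[(a)] A morphism $x \to x'$ over $f$ is cocartesian if and only
    if $\tE(x',y)_g \to \tE(x,y)_{gf}$ is an equivalence for all $y$
    and $g$.
  \end{enumerate}
  If $p$ is a fibration and $f \colon c \to c'$, then composition with
  $\bar f$ gives equivalences
  \begin{equation}\label{eq:fibre}
    \tE_{c'}(f_!x,y) \isoto \tE(x,y)_f,
  \end{equation}
  and the transport functor $f_! \colon \tE_c \to \tE_{c'}$ is determined
  on mapping \icats{} by $f_!(u) \circ \bar f \simeq \bar f \circ u$. In
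  terms of \eqref{eq:fibre} we have:
  \begin{enumerate}
  \item[(b)] Composition
    $\tE(x,y)_f \times \tE(y,z)_g \to \tE(x,z)_{gf}$ is
    $(u,v) \mapsto v \circ g_!(u)$.
  \item[(c)] Cartesian transport along a 2-morphism
    $\eta \colon f \Rightarrow f'$ is precomposition with a morphism
    $\eta_x \colon f_!x \to f'_!x$ of $\tE_{c'}$.
  \end{enumerate}
  For (c), write the cartesian lift of $\eta$ with target $\bar f'$ as
  $\eta_x \circ \bar f \Rightarrow \bar f'$, and note that it remains
  cartesian after postcomposition with any $v \colon f'_!x \to y$.
\end{observation}

\begin{thm}[Nuiten~\cite{Nuiten}, Abell\'an--Stern~\cite{AS}]\label{thm:str}
  There is an equivalence $\FIB(\tC) \simeq \FUN(\tC,\CATIT)$, natural
  in the \itcat{} $\tC$. The functor that corresponds to $\tE$ takes $c$
  to $\tE_c$, $f$ to $f_!$, and $\eta$ to a transformation with
  components $\eta_x$.
\end{thm}

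\subsection{A fibrewise criterion}\label{sec:fibrewise}
We recall two facts about functors of \icats{}
$\mathcal{G} \xrightarrow{r} \mathcal{E} \xrightarrow{p} \mathcal{C}$,
where $p$ is a cartesian fibration:
\begin{enumerate}
\item[(F1)] If $r$ is a cartesian fibration then so is $pr$, and the
  $pr$-cartesian morphisms are the $r$-cartesian lifts of $p$-cartesian
  ones \cite[Proposition 2.4.1.3]{HTT}. Hence each $r$-cartesian
  morphism is a composite of a $pr$-cartesian morphism and an
  $r$-cartesian morphism in a fibre $\mathcal{G}_c$.
\item[(F2)] Suppose that $pr$ is a cartesian fibration and $r$ preserves
  cartesian morphisms. If the functors
  $r_c \colon \mathcal{G}_c \to \mathcal{E}_c$ are cartesian fibrations,
  and their cartesian morphisms are preserved by transport over
  $\mathcal{C}$, then $r$ is a cartesian fibration
  \cite[Lemma A.1.8]{HMS}.
\end{enumerate}

\begin{propn}\label{propn:fibrewise}
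  Let $p \colon \tE \to \tC$ be a fibration. For a functor
  $r \colon \tG \to \tE$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $r$ is cartesian-enriched and has cocartesian lifts of the
    $p$-cocartesian morphisms.
  \item $pr$ is a fibration, $r$ is a morphism in $\FIB(\tC)$, the
    functors $r_c \colon \tG_c \to \tE_c$ are cartesian-enriched, and
    their cartesian 2-morphisms are preserved by the transport functors
    $f_!$.
  \end{enumerate}
  When these hold, $r$ is a fibration if and only if the $r_c$ are
  fibrations and the $f_!$ also preserve their cocartesian morphisms.
\end{propn}
\begin{proof}
  By pasting pullbacks, a morphism of $\tG$ over a $p$-cocartesian one
  is $r$-cocartesian exactly when it is $pr$-cocartesian.

  Assume (i). This remark and (F1) show that $pr$ is a fibration and
  that $r$ is a morphism in $\FIB(\tC)$. Each $r_c$ is
  cartesian-enriched by base change. On mapping \icats{}, $f_!$ is the
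  composite
  \[ \tG_c(x,y) \to \tG(x,f_!y)_f \xleftarrow{\sim} \tG_{c'}(f_!x,f_!y), \]
  which lies over the analogous composite for $\tE$. Both arrows are
  given by composition with a morphism, so $f_!$ preserves cartesian
  2-morphisms.

  Assume (ii). The initial remark provides the cocartesian lifts. By
  \eqref{eq:fibre}, the functor $\tG(x,y) \to \tE(rx,ry)$ is given over
  $f \in \tC(c,c')$ by $r_{c'}$ on a mapping \icat{}, which is a
  cartesian fibration. Transport along 2-morphisms of $\tC$ preserves
  its cartesian morphisms by Observation~\ref{obs:maps}(c). So
  $\tG(x,y) \to \tE(rx,ry)$ is a cartesian fibration by (F2). By (F1), it
  remains to see that composition preserves pairs of $pr$-cartesian
  2-morphisms, and pairs of $r$-cartesian 2-morphisms in
  $\tG(x,y)_f \times \tG(y,z)_g$. The former holds by assumption, and
  the latter by Observation~\ref{obs:maps}(b).

  For the last claim, let $u$ be a morphism of $\tG_c$ and let
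  $y \in \tG_{c'}$. The square \eqref{eq:cocart} for $r$, $u$ and $y$ is a
  square of cartesian fibrations over $\tC(c,c')$ and morphisms between
  them. Its fibre at $f$ is the square for $r_{c'}$, $f_!u$ and $y$.
  Thus $u$ is $r$-cocartesian if and only if $f_!u$ is
  $r_{c'}$-cocartesian for every $f \colon c \to c'$. The stated condition
  therefore says precisely that $r$ has cocartesian lifts of the
  morphisms in the fibres $\tE_c$. This suffices, since any morphism of
  $\tE$ is a $p$-cocartesian morphism followed by one in a fibre.
\end{proof}

\subsection{Descent for fibrations}\label{sec:descent}

\begin{propn}\label{propn:descent}
  Let $\tE$ be a fibration over $\tC \simeq \colim_i \tC_i$, and put
  $\tE_i := \tC_i \times_{\tC} \tE$.
  \begin{enumerate}[(i)]
  \item The functor $j \colon \tE' := \colim_i \tE_i \to \tE$ is an
    equivalence.
  \item If $\tG \to \tT$ is cartesian-enriched, then a functor
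    $\tE \to \tG$ preserves cartesian 2-morphisms if and only if each
    restriction $\tE_i \to \tG$ does.
  \end{enumerate}
\end{propn}
\begin{proof}
  By Theorem~\ref{thm:str} we have
  $\FIB(\tC)_{/\tE} \simeq \lim_i \FIB(\tC_i)_{/\tE_i}$. An object $r$ of
  the left-hand side straightens to a functor
  $\tC \to \FUN([1],\CATIT)$. By Proposition~\ref{propn:fibrewise}, the
  fibrations over $\tE$ are exactly those $r$ for which this functor
  factors through the locally full sub-\itcat{} of fibrations and
  morphisms of fibrations. That can be tested on the $\tC_i$, so
  \[ \Fib(\tE) \simeq \lim_i \Fib(\tE_i). \]
  The same holds for the fibration $\tE \times [1] \to \tC$.
  Straightening once more, we see that
  \[ j^* \colon \Fun(\tE,\CATIT) \to \Fun(\tE',\CATIT) \]
  is an equivalence on spaces of objects and of morphisms, and so is an
  equivalence.

  Each object of $\tC$ comes from some $\tC_i$, so $j$ is essentially
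  surjective. Hence $j^*$ is also an equivalence on functors to
  $\CATI$. For $x \in \tE'$ and $H \colon \tE \to \CATI$, the Yoneda
  lemma \cite{Hinich} identifies the composite
  \[ \Map(\tE(jx,-),H) \isoto \Map(j^*\tE(jx,-),j^*H) \to \Map(\tE'(x,-),j^*H) \]
  with the identity of $H(jx)^{\simeq}$. Every functor $\tE' \to \CATI$
  is of the form $j^*H$, so $\tE'(x,-) \to j^*\tE(jx,-)$ is an
  equivalence. Thus $j$ is fully faithful, which proves (i).

  For (ii), let $\tE^{\circ} \subseteq \tE$ contain all objects and
  morphisms but only the cartesian 2-morphisms, and define
  $\tG^{\circ}$ in the same way. Since
  $\tE^{\circ}(x,y)_f = (\tE(x,y)_f)^{\simeq}$,
  Observation~\ref{obs:maps}(a) shows that $\tE^{\circ} \to \tC$ is again
  a fibration. So $\tE^{\circ} \simeq \colim_i \tE_i^{\circ}$ by (i), and
  $\tE^{\circ}$ maps into $\tG^{\circ}$ if and only if each
  $\tE_i^{\circ}$ does.
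\end{proof}

\begin{cor}\label{cor:laxdescent}
  The functor $\FIB^{\lax}(-)$ takes colimits to limits.
\end{cor}
\begin{proof}
  On underlying spaces this follows from Theorem~\ref{thm:str}. For
  fibrations $\tE$ and $\tG$ over $\tC \simeq \colim_i \tC_i$,
  Proposition~\ref{propn:descent}(i) gives
  \[ \Fun_{/\tC}(\tE,\tG) \simeq \lim_i \Fun_{/\tC}(\tE_i,\tG)
     \simeq \lim_i \Fun_{/\tC_i}(\tE_i,\tG_i). \]
  By part (ii), this restricts to an equivalence between the full
  subcategories of functors that preserve cartesian 2-morphisms.
\end{proof}

\section{Gray fibrations and lax transformations}\label{sec:lax}
We now prove Theorem~\ref{thmA}. The space of squares \eqref{eq:comp}
is introduced in \S\ref{sec:grayfib} and computed for two 2-cells in
\S\ref{sec:cells}. The theorem and its variants follow in
\S\ref{sec:main}.

\subsection{Gray fibrations and comparisons}\label{sec:grayfib}

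\begin{defn}
  A \emph{Gray fibration} is a cartesian-enriched functor
  $\tG \to \tA \times \tB$ that has cocartesian lifts of all morphisms
  $(f,\id_b)$, and that restricts to a fibration over each
  $\{a\} \times \tB$. It is then a fibration over every line. We write
  $\Gray(\tA,\tB)$ for the space of Gray fibrations.
\end{defn}

\begin{lemma}\label{lem:gray}
  There is an equivalence
  $\Map(\tA,\FIB^{\lax}(\tB)) \simeq \Gray(\tA,\tB)$, natural in $\tA$ and
  $\tB$.
\end{lemma}
\begin{proof}
  Straightening over $\tA$ gives
  \[ \FUN(\tA,(\CATIT)_{/\tB}) \simeq \FUN(\tA,\CATIT)_{/\mathrm{const}_{\tB}}
     \simeq \FIB(\tA)_{/\tA \times \tB}, \]
  compatibly with pullback in both variables. A functor lands in
  $\FIB^{\lax}(\tB)$ exactly when the corresponding
  $\tG \to \tA \times \tB$ is fibrewise a fibration over $\tB$ and its
  transport functors preserve cartesian 2-morphisms. Now apply
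  Proposition~\ref{propn:fibrewise} with $p$ the projection
  $\tA \times \tB \to \tA$.
\end{proof}

\begin{defn}
  A \emph{comparison} is a commutative square \eqref{eq:comp} in which
  \begin{enumerate}[(1)]
  \item $\tE \to \tA \otimes \tB$ is a fibration and
    $\tG \to \tA \times \tB$ is a Gray fibration,
  \item $\gamma$ preserves cartesian 2-morphisms,
  \item $\gamma$ induces an equivalence between the pullbacks of $\tE$
    and $\tG$ to each line.
  \end{enumerate}
  Let $\Comp(\tA,\tB) \subseteq (\Fun([1],\CatIT)_{/q})^{\simeq}$ be the
  space of comparisons. The conditions are stable under pullback in
  $\tA$ and $\tB$, so taking columns gives natural maps
  \begin{equation}\label{eq:span}
    \Fib(\tA \otimes \tB) \longleftarrow \Comp(\tA,\tB) \longrightarrow \Gray(\tA,\tB).
  \end{equation}
\end{defn}

\begin{propn}\label{propn:limits}
  The three functors in \eqref{eq:span} take colimits in either
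  variable to limits.
\end{propn}
\begin{proof}
  For the left-hand functor, use (G1) and Theorem~\ref{thm:str}. For the
  right-hand one, use Lemma~\ref{lem:gray} and
  Corollary~\ref{cor:laxdescent}. For the middle one we may then work in
  the fibre over a fixed pair $(\tE,\tG)$.

  Let $\tA \simeq \colim_i \tA_i$, and let $\tE_i$ and $\tG_i$ be the
  pullbacks to $\tA_i \otimes \tB$ and $\tA_i \times \tB$. By (G1) and
  Proposition~\ref{propn:descent}(i),
  \[ \Map_{/\tA \times \tB}(\tE,\tG) \simeq \lim_i \Map_{/\tA_i \times \tB}(\tE_i,\tG_i). \]
  We must check that $\gamma$ is a comparison if all its pullbacks
  $\gamma_i$ are. Condition (2) follows from
  Proposition~\ref{propn:descent}(ii). Condition (3) holds for
  $\{a\} \times \tB$ because $a$ comes from some $\tA_i$. Over
  $\tA \times \{b\}$ both $\tE$ and $\tG$ are fibrations, so by
  Proposition~\ref{propn:descent}(i) the map between them is the colimit
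  of the equivalences over the $\tA_i \times \{b\}$. The argument for
  colimits in $\tB$ is the same.
\end{proof}

\subsection{The case of two 2-cells}\label{sec:cells}

\begin{propn}\label{propn:cells}
  For $\tA = \tB = C_2$, both maps in \eqref{eq:span} are equivalences.
\end{propn}
\begin{proof}
  By Theorem~\ref{thm:str}, a fibration over the perimeter $\tP$ amounts
  to fibrations over the four lines, identified over the four objects.
  Restriction to the lines therefore makes \eqref{eq:span} a diagram
  over $\Fib(\tP)$, and we may work in the fibre over some
  $\tD \to \tP$.

  Regard $\tD$ as lying over $[2]$ via $(a,b) \mapsto a+b$, so that
  $\tX = \tD_{00}$ and $\tY = \tD_{11}$. For an \icat{} $Q$, let
  $\CART(Q) \subseteq (\CATI)_{/Q}$ be the locally full sub-\itcat{} of
  cartesian fibrations and functors that preserve cartesian morphisms,
  and put
  \[ \mathcal{V}(Q) := \Fun(\tX^{\op} \times \tY, \CART(Q)). \]
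  The corner $M$ of $\tD$ lies over $J \times \{0,1\}$, so it splits as
  $M_0 \amalg M_1$ with $M_0,M_1 \in \mathcal{V}(J)$.

  Let $\tT$ be $C_2 \otimes C_2$ or $C_2 \times C_2$. By
  Proposition~\ref{propn:square}, the lines are full sub-\itcats{} of
  $\tT$, and $Q := \tT(00,11)$ is $J \times [1]$ or $J$, respectively.
  By Proposition~\ref{propn:descent}(i), $\tD$ is glued from its
  restrictions to the lines. To identify an \itcat{} $\tW$ over $\tT$
  with $\tD$ compatibly over all lines is therefore to give a corner
  extension $\tD \to \tW$ over $\tT$. By Lemma~\ref{lem:corner}, such
  factorizations $\tD \to \tW \to \tT$ are equivalent to factorizations
  \[ M \to N \to Q \]
  in $\Bim(\tX,\tY)$, where $Q$ is viewed as a constant bimodule. This
  equivalence includes the maps between such factorizations, also those
  that cover $q$. For $\epsilon = 0,1$, let $N_\epsilon$ be the pullback of
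  $N$ along $J \times \{\epsilon\} \to Q$. We translate the fibration
  conditions into conditions on $N$.

  \smallskip
  \emph{(a) The functor $\tW \to \tT$ is cartesian-enriched if and only
    if $N$ lies in $\mathcal{V}(Q)$ and both maps
    $M_\epsilon \to N_\epsilon$ lie in $\mathcal{V}(J)$.}

  The first condition says that the $N(x,y) \to Q$ are cartesian
  fibrations, and that composition with morphisms of $\tX$ and $\tY$
  preserves their cartesian morphisms. (The cartesian 2-morphisms in
  $\tX$ and $\tY$ are just the invertible ones.) The only other
  compositions that do not take place over a line are
  \[ \tD(x,z) \times \tD(z,y) \to M_\epsilon(x,y) \to N(x,y) \]
  for $z$ over $10$ or $01$. The first map preserves cartesian morphisms,
  so the second condition is sufficient. It is also necessary, because
  every cartesian morphism of $M_\epsilon(x,y)$ comes from a cartesian
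  pair for some $z$: factor its target through a cocartesian morphism
  $x \to z$, and compose cartesian lifts of its two components in $J$.

  \smallskip
  \emph{(b) In that case, $\tW$ has cocartesian lifts of the morphisms
    $00 \to 10$ if and only if $M_0 \to N_0$ is an equivalence, and of the
    morphisms $00 \to 01$ if and only if $M_1 \to N_1$ is an equivalence.
    It always has cocartesian lifts of the morphisms $10 \to 11$ and
    $01 \to 11$.}

  A cocartesian lift $x \to z$ of $f \colon 00 \to 10$ is also cocartesian
  over its line, so it can only be the lift given by $\tD$. By
  Observation~\ref{obs:maps}(a), that lift is cocartesian in $\tW$
  exactly when
  \[ \tD(z,y)_g \isoto M_0(x,y)_{gf} \to N_0(x,y)_{gf} \]
  is an equivalence for all $y \in \tY$ and $g \colon 10 \to 11$. As $x$
  and $f$ vary, this says that $M_0 \to N_0$ is a fibrewise equivalence
  over $J$, and hence an equivalence. The case of $00 \to 01$ is
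  symmetric. For the remaining morphisms, the criterion involves only
  mapping \icats{} over lines.

  \smallskip
  We can now read off the three fibres. Cartesian straightening for
  \icats{} gives
  \[ \mathcal{V}(J \times [1]) \simeq \Fun([1]^{\op},\mathcal{V}(J)),
     \qquad H \mapsto (H_1 \to H_0), \]
  and pullback along $J \times [1] \to J$ corresponds to taking identity
  arrows. Every morphism of $\tT$ is a composite of morphisms in lines,
  so (a) and (b) give the following descriptions in $\mathcal{V}(J)$:
  \begin{itemize}
  \item A fibration $\tE \to C_2 \otimes C_2$ extending $\tD$ is an arrow
    $H_1 \to H_0$ with equivalences $M_\epsilon \isoto H_\epsilon$, that
    is, a morphism $\tau \colon M_1 \to M_0$.
  \item A Gray fibration $\tG \to C_2 \times C_2$ extending $\tD$ is a
    cospan $M_1 \to N \xleftarrow{\sim} M_0$.
  \item A functor $\tE \to \tG$ under $\tD$ and over $q$ that preserves
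    cartesian 2-morphisms is a morphism of arrows $\tau \to \id_N$ whose
    components are the two legs of this cospan.
  \end{itemize}
  Hence the fibre of \eqref{eq:span} over $\tD$ is
  \[
    \bigl\{ M_1 \to M_0 \bigr\} \longleftarrow
    \bigl\{ M_1 \to M_0 \isoto N \bigr\} \longrightarrow
    \bigl\{ M_1 \to N \xleftarrow{\sim} M_0 \bigr\},
  \]
  where $N$ varies and the middle term is a space of commutative
  triangles. The left map is an equivalence because the space of
  equivalences out of $M_0$ is contractible. The right map is an
  equivalence because a morphism lifts uniquely along an equivalence.
\end{proof}

\subsection{Straightening for lax transformations}\label{sec:main}

\begin{thm}\label{thm:main}
  There is an equivalence
  \[ \FIB^{\lax}_{(0,1)}(\tB) \simeq \FUN(\tB,\CATIT)^{\lax} \]
  that agrees with straightening on objects. It is natural in the
  \itcat{} $\tB$, for pullback on the left and precomposition on the
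  right.
\end{thm}
\begin{proof}
  Consider the pairs $(\tA,\tB)$ for which both maps in \eqref{eq:span}
  are equivalences. They include $(C_2,C_2)$ by
  Proposition~\ref{propn:cells}. They are closed under retracts and, by
  Proposition~\ref{propn:limits}, under colimits in each variable. So
  they include first all $(\tA,C_2)$, and then all $(\tA,\tB)$. With
  Lemma~\ref{lem:gray} and Theorem~\ref{thm:str} we obtain equivalences
  \begin{align*}
    \Map(\tA,\FIB^{\lax}(\tB))
    &\simeq \Gray(\tA,\tB) \simeq \Fib(\tA \otimes \tB) \\
    &\simeq \Map(\tA \otimes \tB,\CATIT)
      \simeq \Map(\tA,\FUN(\tB,\CATIT)^{\lax}),
  \end{align*}
  natural in $\tA$ and $\tB$. The Yoneda lemma gives the result; small
  $\tA$ suffice here, since a large \itcat{} is also determined by its
  $\Theta_2$-nerve. For $\tA = [0]$ a comparison is just an equivalence
  of fibrations over $\tB$, so on objects we recover
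  Theorem~\ref{thm:str}.
\end{proof}

Call $p$ a $(0,0)$-, $(1,1)$- or $(1,0)$-fibration if $p^{\co}$, $p^{\op}$
or $p^{\coop}$, respectively, is a $(0,1)$-fibration, and define
$\FIB^{\lax}_{(i,j)}(\tB) \subseteq (\CATIT)_{/\tB}$ accordingly.

\begin{cor}\label{cor:variances}
  Straightening extends to natural equivalences
  \begin{align*}
    \FIB^{\lax}_{(0,0)}(\tB) &\simeq \FUN(\tB^{\co},\CATIT)^{\lax}, \\
    \FIB^{\lax}_{(1,1)}(\tB) &\simeq \FUN(\tB^{\coop},\CATIT)^{\oplax}, \\
    \FIB^{\lax}_{(1,0)}(\tB) &\simeq \FUN(\tB^{\op},\CATIT)^{\oplax}.
  \end{align*}
\end{cor}
\begin{proof}
  The bifunctor $(\tA,\tB) \mapsto (\tB^{\co} \otimes \tA^{\co})^{\co}$
  also satisfies (G1), (G2) and Proposition~\ref{propn:square}. The proof
  of Theorem~\ref{thm:main} therefore applies to it, and gives
  \[ \FIB^{\lax}_{(0,1)}(\tB)^{\co} \simeq \FUN(\tB^{\co},\CATIT^{\co})^{\oplax}. \]
  Using the equivalence $\op \colon \CATIT \isoto \CATIT^{\co}$ twice, we
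  get
  \[ \FIB^{\lax}_{(1,1)}(\tB) \simeq \FIB^{\lax}_{(0,1)}(\tB^{\op})^{\co}
     \simeq \FUN(\tB^{\coop},\CATIT)^{\oplax}. \]
  The cases $(0,0)$ and $(1,0)$ follow from $(0,1)$ and $(1,1)$ over
  $\tB^{\co}$, by applying $\co \colon \CATIT \isoto \CATIT$ to fibrations
  and to the values of functors.
\end{proof}

\begin{cor}\label{cor:marked}
  Let $\phi \colon \tG_0 \to \tG_1$ be a morphism of
  $\FIB^{\lax}_{(0,1)}(\tB)$, and let $g$ be a morphism of $\tB$. Then
  $\phi$ preserves the cocartesian morphisms over $g$ if and only if the
  corresponding lax transformation has an invertible naturality
  2-morphism at $g$. For any collection of morphisms $g$,
  Theorem~\ref{thm:main} thus restricts to an equivalence between the
  locally full sub-\itcats{} defined by these conditions.
\end{cor}
\begin{proof}
  By naturality we may take $\tB = [1]$. Let $\gamma \colon \tE \to \tG$ be
  the comparison for $\phi$, with $\tA = [1]$, and let
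  $\eta \colon h_0 \Rightarrow h_1$ be the non-invertible 2-morphism of
  $[1] \otimes [1]$. For $x$ over $00$ and $y$ over $11$, the functor
  $\gamma$ inverts the cartesian lifts of $\eta$. So the map
  $\tE(x,y)_{h_1} \to \tG(x,y)$ factors as
  \[ \tE(x,y)_{h_1} \xrightarrow{\eta^*} \tE(x,y)_{h_0} \to \tG(x,y). \]
  Composition with the cocartesian morphism $x \to \phi x$ identifies
  the second arrow with the identity of $\tG_1(\phi x,y)$. If
  $\bar g \colon x \to g_!x$ is cocartesian in $\tG_0$, the composite
  becomes
  \[ \phi(\bar g)^* \colon \tG_1(\phi g_!x,y) \to \tG_1(\phi x,y). \]
  Hence $\phi(\bar g)$ is cocartesian exactly when $\eta^*$ is an
  equivalence for all $y$. By Observation~\ref{obs:maps}(c), this means
  that $\eta_x$, the component at $x$ of the naturality 2-morphism, is
  invertible.
\end{proof}

\end{document}
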